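\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\bm}{\mathbf{M}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bu}{\bullet}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\sHom}{\mathcal{H}om}
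\newcommand{\sEnd}{\mathcal{E}nd}

\begin{document}
\title[Non-reduced curves and rational singularities]{Sheaves on non-reduced curves in a surface with rational singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be any curve, possibly reducible and non-reduced, on a projective surface $X$ with rational singularities. We compute the exact dimension of the stack $\bm_X(D,\chi)$ of pure sheaves with support cycle $D$, and of each of its strata of fixed generic Jordan type. It is the maximum of an explicit quadratic function over a finite set of chains of divisors on the minimal resolution. This extends Yuan's estimate for multiples of an integral curve on a smooth surface, and replaces it by an equality. Among normal surfaces, the formula holds for all curves exactly when the singularities are rational, and a closed bound generalizing Yuan's holds exactly when they are Du Val. As an application, on a Du Val surface with $-K_X$ nef, all fibers of the Hilbert-Chow map over a linear system with an integral member have the same dimension.
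\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Motivations.}
Let $X$ be a polarized projective surface and $|L|$ a linear system on it. The Hilbert-Chow map $h_{L,\chi}$ takes a semistable 1-dimensional sheaf of Euler characteristic $\chi$ to its support cycle. Its fiber over $D\in|L|$ is open in the stack $\bm_X(D,\chi)$ of all pure sheaves with this cycle and Euler characteristic. The dimension of this stack therefore enters both the study of the flatness of $h_{L,\chi}$ and the support theorems for it.

For Hitchin fibrations the relevant dimension estimates are due to Laumon \cite{Lau}, Ginzburg \cite{Gin} and Chaudouard--Laumon \cite{CL}, and for toric del Pezzo surfaces to Maulik--Shen \cite{MS}. For an integral curve $C$ on any smooth projective surface, Yuan \cite[Theorem 1.2]{Yuan} proved that
\begin{equation}\label{yuan}
\dim\bm_X(nC,\chi)\ \begin{cases}\leq g_{nC}-1&\text{if }K_X.C\leq0,\\ =n^2(g_C-1)&\text{if }K_X.C>0.\end{cases}
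\end{equation}
Yuan also bounded the dimension of each stratum of fixed generic Jordan type, and passed to reducible curves by counting extensions; see also \cite[\S2]{PC}. For smooth $C$, the components of such fibers are studied in \cite{Boz} and \cite{BF}.

In these results the surface is smooth, so the curves are locally planar. The proof of (\ref{yuan}) uses this through Serre duality and two-term locally free resolutions. On a singular surface pure sheaves need not have finite projective dimension, and in fact both lines of (\ref{yuan}) can fail. The first fails on $\p(1,1,3)$, and the second on surfaces with ordinary double points (Examples \ref{cone} and \ref{nodes}). This leads to the following question.

\begin{que}\label{mque}
What is the exact dimension of $\bm_X(D,\chi)$ for an arbitrary curve $D$ on a normal surface $X$? For which singularities does Yuan's estimate survive?
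\end{que}

We answer the first part for all surfaces with rational singularities, and the second part for all normal surfaces. We also show that on general normal surfaces the dimension is not determined by intersection numbers.

\subsection{Notations \& Conventions.}
The base field $\Bbbk$ is algebraically closed of any characteristic. $X$ is a normal projective surface and $f:Y\ra X$ is its minimal resolution. The letter $E$ always denotes an integral $f$-exceptional curve. A \emph{curve} is a nonzero effective Weil divisor $D$. We put $\mo_D=\mo_X/\mo_X(-D)$ and $g_D=1-\chi(\mo_D)$, and write $\widetilde D$ for the strict transform. \emph{Pure} means pure of dimension one, and $\hom=\dim\Hom$. Dimensions are those of stacks, so they can be negative.

A \emph{chain} $D_\bu$ is a sequence $D_1\geq D_2\geq\cdots$ of effective divisors with $D_1\neq0$ and $D_j=0$ for $j\gg0$. We write $D=\sum_jD_j$. At the generic point $\eta$ of an integral curve $C$, a pure sheaf $\mf$ has stalk
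\[\mf_\eta\cong\bigoplus_j\mo_{X,\eta}/\fm_\eta^{a_j(C)},\qquad a_1(C)\geq a_2(C)\geq\cdots.\]
The \emph{type} of $\mf$ is the chain with terms $D_j=\sum_Ca_j(C)C$, and $D$ is the \emph{cycle} of $\mf$.

We denote by $\bm_X(D_\bu,\chi)$ and $\bm_X(D,\chi)$ the stacks of pure sheaves of Euler characteristic $\chi$ with type $D_\bu$ and with cycle $D$ respectively. The lengths of the modules $\mf_\eta/\fm_\eta^k\mf_\eta$ are upper semicontinuous, so both are locally closed in the stack of coherent sheaves. We give them the reduced structure. The second is a finite union of stacks of the first kind. The same notation is used on $Y$.

For a chain $B_\bu$ on $Y$, with $B=\sum_jB_j$, define
\begin{equation}\label{defd}
d(B_\bu):=\frac{B^2}2+\frac12\sum_j(2j-1)K_Y.B_j=g_B-1+\sum_j(j-1)K_Y.B_j.
\end{equation}
We call $B_\bu$ a \emph{lift} of $D_\bu$ if $f_*B_j=D_j$ for all $j$. Note that $B_j$ may be nonzero when $D_j=0$. We call $B_\bu$ \emph{admissible} if
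\begin{equation}\label{adm}
\sum_{j=1}^k(B_j+K_Y).E\geq0\qquad\text{for all }k\geq1\text{ and all exceptional }E\leq B_k.
\end{equation}

\subsection{Results \& Applications.}
The dimension is given by the following formula.

\begin{thm}[See Theorem \ref{main4}]\label{main1}
Let $X$ have rational singularities. Every chain $D_\bu$ on $X$ has a finite non-empty set of admissible lifts, and for every $\chi\in\mathbb Z$
\[\dim\bm_X(D_\bu,\chi)=\max\{d(B_\bu)\mid B_\bu\text{ is an admissible lift of }D_\bu\}.\]
In particular, for every curve $D$ on $X$,
\begin{equation}\label{formula}
\dim\bm_X(D,\chi)=\max\{d(B_\bu)\mid B_\bu\text{ is admissible and }f_*B=D\}.
\end{equation}
\end{thm}

The main point of the proof is that (\ref{adm}) is necessary and sufficient for $B_\bu$ to be the type of the canonical lift to $Y$ of some pure sheaf on $X$. Along the way we obtain a short new proof of (\ref{yuan}).

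\begin{coro}\label{duval}
Let $X$ be smooth or have Du Val singularities, and let $D=\sum n_iC_i$ with the $C_i$ integral and distinct. Then
\begin{equation}\label{bound}
\dim\bm_X(D,\chi)\leq g_D-1+\sum_i\binom{n_i}2\max\{K_X.C_i,0\}.
\end{equation}
Equality holds if every $C_i$ with $n_i\geq2$ and $K_X.C_i>0$ is Cartier. In particular, for $C$ integral,
\[\dim\bm_X(nC,\chi)=\begin{cases}g_{nC}-1&\text{if }K_X.C\leq0,\\ n^2(g_C-1)&\text{if }K_X.C>0\text{ and }C\text{ is Cartier}.\end{cases}\]
\end{coro}

\begin{proof}
Let $B_\bu$ be a lift of a chain $D_\bu$ with sum $D$. We have $R^1f_*\mo_B=0$. The image of $\mo_X\ra f_*\mo_B$ has finite colength, and it surjects onto $\mo_D$ with kernel of finite length. Hence $\chi(\mo_B)\geq\chi(\mo_D)$. As $K_Y=f^*K_X$, we get
\[d(B_\bu)\leq g_D-1+\sum_j(j-1)K_X.D_j.\]
Every partition $(a_j)$ of $n$ satisfies $0\leq\sum(j-1)a_j\leq\binom n2$, so (\ref{bound}) follows from Theorem \ref{main1}.

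For the equality, let $D_j$ ($j\geq2$) be the sum of the $C_i$ with $n_i\geq j$ and $K_X.C_i>0$. These divisors are Cartier. Put $D_1=D-\sum_{j\geq2}D_j$ and $D'=D_1-D_2\geq0$. The sheaf attached to $\mo_{D'}$ by Proposition \ref{equiv} is a pure quotient of $f^*\mo_{D'}$. So it is $\mo_{B'}$ for a divisor $B'$, and $Rf_*\mo_{B'}=\mo_{D'}$ (take $B'=0$ if $D'=0$). By Proposition \ref{nec} we have $B'.E\geq0$ for $E\leq B'$, hence for all $E$. Therefore
\[B_1=B'+f^*D_2,\qquad B_j=f^*D_j\quad(j\geq2)\]
is an admissible lift of $D_\bu$. The divisor $N=D-D'$ is Cartier and $B=B'+f^*N$. The projection formula gives
\[\chi(\mo_B)=\chi(\mo_{f^*N})+\chi(\mo_{B'}(-f^*N))=\chi(\mo_N)+\chi(\mo_{D'}(-N))=\chi(\mo_D).\]
Thus $d(B_\bu)$ equals the right side of (\ref{bound}).
\end{proof}

Neither hypothesis on the singularities can be weakened.

\begin{thm}[See Section \ref{sharpsec}]\label{sharp}
Let $X$ be a normal projective surface and $\chi\in\mathbb Z$.
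\begin{enumerate}
\item If $X$ has a non-rational singular point, then there is an integral curve for which the left side of (\ref{formula}) is finite and the set on the right side is unbounded.
\item If $X$ has a singular point that is not Du Val, then $\dim\bm_X(C,\chi)-(g_C-1)$ is unbounded above as $C$ runs over the integral Cartier curves on $X$.
\end{enumerate}
Hence (\ref{formula}) holds for all curves if and only if the singularities of $X$ are rational, and (\ref{bound}) holds for all curves if and only if they are Du Val.
\end{thm}

Theorem \ref{main1} concerns all pure sheaves, and in general it gives only an upper bound for the semistable locus. In the following case it gives the exact value, extending \cite[Corollary 1.3]{Yuan} for linear systems with an integral member.

\begin{coro}\label{HC}
Let $X$ have at most Du Val singularities, with any polarization. Let $|L|$ be a linear system of Weil divisors with an integral member, and let $D\in|L|$. If every multiple component $C$ of $D$ satisfies $K_X.C\leq0$, then the stack $h_{L,\chi}^{-1}(D)$ of semistable sheaves in $\bm_X(D,\chi)$ has dimension $g_D-1$. In particular, if $-K_X$ is nef then all fibers of $h_{L,\chi}$ have the same dimension.
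\end{coro}

This applies to all del Pezzo, K3 and Enriques surfaces with Du Val singularities.

\begin{proof}
The upper bound is (\ref{bound}). If $D$ is integral, it is attained by line bundles on $D$. Otherwise let $(D_t)_{t\in\p^1}$ be the pencil spanned by $D=D_0$ and an integral member. This family is flat, since it is defined by a fiberwise injective map $\mo_X(-D)\boxtimes\mo(-1)\ra\mo_{X\times\p^1}$. So the general $D_t$ is integral.

The pairs $(t,\mf)$, with $D_t$ integral and $\mf$ a line bundle on $D_t$ of Euler characteristic $\chi$, form an irreducible stack of dimension $g_D$. Let $\mathbf Z$ be its closure in the product of $\p^1$ with the stack of semistable sheaves. By Langton's theorem \cite[Theorem 2.B.1]{HL}, the map $\mathbf Z\ra\p^1$ is surjective. Hence $\mathbf Z_0$ has dimension $g_D-1$. On the smooth locus of $X$, the cycles of a flat family of pure sheaves form a relative Cartier divisor, namely the Fitting support. So every sheaf in $\mathbf Z_0$ has cycle $D$.
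\end{proof}

\section{Lifting sheaves to the resolution.}

In this section $X$ has rational singularities. We call a coherent sheaf $\mg$ on $Y$ \emph{$f$-generated} if $f^*f_*\mg\ra\mg$ is surjective. Since $R^1f_*\mo_Y=0$ and $R^2f_*=0$, every such sheaf has $R^1f_*\mg=0$. In particular $H^1(\mo_A)=0$ for every exceptional divisor $A>0$. Hence $E\cong\p^1$, $(E+K_Y).E=-2$, and
\begin{equation}\label{artin}
A.(A+K_Y)=-2\chi(\mo_A)\leq-2.
\end{equation}
For any effective divisor $A\geq E$, the ideal of $A-E$ in $\mo_A$ is
\begin{equation}\label{socle}
\sHom(\mo_E,\mo_A)\cong\mo_E(E-A),\quad\text{of degree }-2-(A+K_Y).E.
\end{equation}

We call a pure sheaf $\mg$ on $Y$ \emph{tight} if
\begin{enumerate}
\item[(a)] $\mg$ is $f$-generated, and
\item[(b)] $\Hom(\mo_E(-1),\mg)=0$ for every exceptional $E$.
\end{enumerate}
Tight sheaves are a 1-dimensional analogue of the full sheaves of Artin--Verdier \cite{AV} and Esnault \cite{Esn}. The role of the sheaves $\mo_E(-1)$ in the kernel of $Rf_*$ is familiar from the theory of perverse coherent sheaves \cite{Bri,Yos,BB}. We prove what we need directly.

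\begin{lemma}\label{null}
Let $\mn\neq0$ be a pure sheaf supported on the exceptional locus. If $H^0(\mn)\neq0$ or $\chi(\mn)\geq0$, then $\mn$ contains some $\mo_E(-1)$.
\end{lemma}

\begin{proof}
A nonzero section generates a subsheaf $\mo_A$ with $A>0$ exceptional. By (\ref{artin}) some $E\leq A$ has $(A+K_Y).E<0$, and then the subsheaf (\ref{socle}) has degree at least $-1$.

Now suppose $H^0(\mn)=0$ and $\chi(\mn)\geq0$. At a point $y$ of its support $\mn$ has depth one, so there is a non-split extension $0\ra\mn\ra\mn'\ra\mo_y\ra0$. The sheaf $\mn'$ is pure and $\chi(\mn')>0$, so it contains some $\mo_A$. As $\mo_A\not\subset\mn$, we have $y\in A$ and $\fm_y\mo_A\subset\mn$.

If some $E\leq A$ satisfies $(A+K_Y).E<0$ and $y\in A-E$, then (\ref{socle}) lies in $\fm_y\mo_A$ and we are done. Otherwise any $E\leq A$ with $(A+K_Y).E<0$ is the only component of $A$ through $y$, and has multiplicity one. So there is exactly one such $E$, and (\ref{artin}) forces $(A+K_Y).E\leq-2$. Then $\fm_y\mo_E(E-A)\subset\mn$ has degree at least $-1$.
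\end{proof}

\begin{prop}\label{equiv}
The functor $f_*$ is an equivalence from tight sheaves on $Y$ to pure sheaves on $X$. It preserves $\chi$, and the type of $\mg$ is a lift of the type of $f_*\mg$.
\end{prop}

\begin{proof}
Let $\mg$ be tight. A section of $f_*\mg$ with finite support gives a section of $\mg$ with exceptional support, which vanishes by Lemma \ref{null}. So $f_*\mg$ is pure. The last sentence of the proposition holds because $R^1f_*\mg=0$ and $f$ is an isomorphism outside finitely many points of $X$.

Let $\mf$ be pure on $X$. The map $\mf\ra f_*f^*\mf$ is injective by purity. Locally on $X$, a presentation of $\mf$ gives an exact sequence $0\ra\mathcal I\ra\mo_Y^b\ra f^*\mf\ra0$ in which $\mathcal I$ is $f$-generated. Thus $\mo_X^b\ra f_*f^*\mf$ is surjective, and so
\begin{equation}\label{unit}Rf_*(f^*\mf)=\mf.\end{equation}
Choose $\mn\subset f^*\mf$ maximal among the subsheaves with $Rf_*\mn=0$, and put $\mg=f^*\mf/\mn$. Then $\mg$ is $f$-generated and $f_*\mg=\mf$. In particular $\mg$ has no nonzero subsheaf of finite length, so it is pure. A nonzero map $\mo_E(-1)\ra\mg$ would be injective, and would contradict the maximality of $\mn$. So $\mg$ is tight, and $f_*$ is essentially surjective.

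Finally let $\mg,\mg'$ be tight, and let $\mn$ be the kernel of $f^*f_*\mg\ra\mg$. It has exceptional support, and $Rf_*\mn=0$ by (\ref{unit}). The image $\mn'$ of a map $\mn\ra\mg'$ has $H^1(\mn')=0$, so $\mn'=0$ by Lemma \ref{null}. Therefore
\[\Hom(\mg,\mg')=\Hom(f^*f_*\mg,\mg')=\Hom(f_*\mg,f_*\mg').\qedhere\]
\end{proof}

\begin{lemma}\label{open}
Let $B_\bu$ be a lift of $D_\bu$. The tight sheaves form an open substack $\bs(B_\bu,\chi)\subset\bm_Y(B_\bu,\chi)$, and $f_*$ defines a morphism $\bs(B_\bu,\chi)\ra\bm_X(D_\bu,\chi)$.
\end{lemma}

\begin{proof}
Condition (b) is open by semicontinuity. Let $H$ be ample on $X$. Condition (a) holds if and only if, for some $m$, the sheaf $\mg(mf^*H)$ is globally generated and has $H^1=0$. This is an open condition. For a flat family of tight sheaves the higher direct images vanish fiberwise. So by cohomology and base change, its direct image is flat and commutes with base change.
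\end{proof}

\section{The case with ambient surface smooth.}

In this section $Y$ can be any smooth projective surface, and $B_\bu$ any chain on it.

\begin{prop}\label{upper}
We have $\dim\bm_Y(B_\bu,\chi)\leq d(B_\bu)$.
\end{prop}

If $B_j=a_jC$ and $(r_i)$ is the partition conjugate to $(a_j)$, then $\sum(2j-1)a_j=\sum r_i^2$, and this is the bound of \cite[Theorem 4.1]{Yuan}. The proof below is different. It counts subsheaves of a fixed sheaf, as is done for compactified Jacobians in \cite{AIK,Reg}. We use the following well-known fact (cf.\ \cite{Bar}).

\begin{lemma}\label{points}
The stack $\mathbf T_\ell$ of sheaves of length $\ell$ on $Y$ whose set-theoretic support lies on a fixed curve has dimension at most $0$.
\end{lemma}

\begin{proof}
A sheaf of length $s>0$ at a fixed point is a pair of commuting nilpotent $s\times s$ matrices, up to conjugation. The first matrix lies in one of finitely many orbits. The second lies in a proper closed subset of the centralizer of the first. So the pairs have dimension at most $s^2-1$, and their quotient by $GL_s$ has dimension at most $-1$. Each point of the support moves in a 1-dimensional family, and the lemma follows.
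\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\mathbf U\subset\bm_Y(B_\bu,\chi)$ be an irreducible locally closed substack of finite type, and put $P=\bigoplus_j\mo_{B_j}$. Each $\mg\in\mathbf U$ is isomorphic to $P$ at the generic points of $B$. After twisting the members of $\mathbf U$ by a sufficiently negative line bundle, we may assume that all the sheaves $\sHom(\mg,P)$ are globally generated. A general map $\mg\ra P$ is then an isomorphism at the generic points. Hence it is injective, and its cokernel $T$ has a fixed finite length $\ell$. Shrinking $\mathbf U$, we may also assume that $h=\hom(\mg,P)$ is constant.

Let $Q\subset\Quot^\ell(P)$ be the locus of quotients whose kernel lies in $\mathbf U$. The fibers of $Q\ra\mathbf U$ are non-empty open subsets of the spaces $\Hom(\mg,P)$. The fibers of $Q\ra\mathbf T_\ell$ lie in the spaces $\Hom(P,T)$. By Lemma \ref{points},
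\begin{equation}\label{count}
\dim\mathbf U+h=\dim Q\leq\max_{T}\hom(P,T),
\end{equation}
where $T$ runs over the quotients in $Q$.

Fix such a quotient $T=P/\mg$, and let $A=B_j\neq0$. The kernel and the cokernel of a local equation of $A$ on $T$ have the same length, so $\hom(\mo_A,T)=\len(T|_A)$. Let $\mg'$ be the image of $\mg\ra P|_A$. From $0\ra\mg'\ra P|_A\ra T|_A\ra0$ and duality on the Gorenstein curve $A$, we get
\begin{align*}
\hom(\mg,\mo_A)\geq\hom(\mg',\mo_A)=h^1(\mg'\otimes\omega_A)&\geq-\chi(\mg'\otimes\omega_A)\\
&=\hom(\mo_A,T)-\chi(P\otimes\omega_A).
\end{align*}
Summing over $j$ gives
\[\hom(P,T)\leq h+\sum_{i,j}\chi(\mo_{B_i}\otimes\omega_{B_j}).\]
A term with $i=j$ equals $\frac12B_j.(B_j+K_Y)$. For $i<j$ we have $B_j\leq B_i$, so the terms $(i,j)$ and $(j,i)$ add up to
\[\chi(\omega_{B_j})+\chi(\mo_{B_j}(B_i+K_Y))=B_j.(B_i+K_Y).\]
Thus the double sum is $d(B_\bu)$, and (\ref{count}) gives $\dim\mathbf U\leq d(B_\bu)$.
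\end{proof}

\begin{prop}\label{lower}
Let $\mg$ have a Zariski locally split filtration with factors $\mo_{B_1},\mo_{B_2},\dots$. Then every open neighborhood of $\mg$ in $\bm_Y(B_\bu,\chi(\mg))$ has dimension $d(B_\bu)$.
\end{prop}

\begin{proof}
Let $\ma=\sEnd(\mg)$. The locally free right $\ma$-modules of rank one form an open substack of the algebraic stack of coherent right $\ma$-modules. It is smooth, because the obstructions lie in $H^2$ of a sheaf supported on a curve. Its dimension at $\ma$ is $h^1(\ma)-h^0(\ma)$. The functor $\mn\mapsto\mn\otimes_\ma\mg$ is fully faithful, since $\mn$ is recovered by applying $\sHom(\mg,-)$. It produces flat families of sheaves locally isomorphic to $\mg$. So every neighborhood of $\mg$ has dimension at least $-\chi(\ma)$.

As the filtration splits locally, $\chi(\ma)=\sum_{i,j}\chi(\sHom(\mo_{B_i},\mo_{B_j}))$. For $i\leq j$ we have
\[\sHom(\mo_{B_i},\mo_{B_j})=\mo_{B_j},\qquad\sHom(\mo_{B_j},\mo_{B_i})=\mo_{B_j}(B_j-B_i).\]
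Hence
\[-\chi(\ma)=\sum_j\tfrac12B_j.(B_j+K_Y)+\sum_{i<j}B_j.(B_i+K_Y)=d(B_\bu).\]
The opposite inequality is Proposition \ref{upper}.
\end{proof}

\section{Proof of the main theorem.}

Let $X$ have rational singularities again, and fix an ample divisor $H$ on it. We prove Theorem \ref{main1} in the following more precise form.

\begin{thm}\label{main4}
Let $D_\bu$ be a chain on $X$ and $\chi\in\mathbb Z$.
\begin{enumerate}
\item[(i)] For a lift $B_\bu$ of $D_\bu$, the stack $\bs(B_\bu,\chi)$ is non-empty if and only if $B_\bu$ is admissible. In that case its dimension is $d(B_\bu)$.
\item[(ii)] The set of admissible lifts of $D_\bu$ is finite and non-empty.
\item[(iii)] The morphism $f_*:\coprod\bs(B_\bu,\chi)\ra\bm_X(D_\bu,\chi)$, where $B_\bu$ runs over the admissible lifts, is an equivalence on $\Bbbk$-points, and $\dim\bm_X(D_\bu,\chi)=\max d(B_\bu)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{nec}
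The type $B_\bu$ of a tight sheaf $\mg$ is admissible.
\end{prop}

\begin{proof}
Let $E\leq B_k$. After a twist by a multiple of $f^*H$, we may assume that $\mg$ is globally generated. Let $\mg'\subset\mg$ be the subsheaf generated by $k$ general sections.

We claim that $\mg'$ has type $(B_1,\dots,B_k,0,\dots)$. At a generic point $\eta$ of $B_1$, write $\mg_\eta=\bigoplus\mo/\fm^{a_j}$ and $\mg'_\eta=\bigoplus\mo/\fm^{a'_j}$ with non-increasing exponents. As $\mg'_\eta$ is a submodule with $k$ generators, $a_j'\leq a_j$ for all $j$ and $a_j'=0$ for $j>k$. By Nakayama's lemma, $k$ general sections generate the quotient $\bigoplus_{j\leq k}\mo/\fm^{a_j}$ of $\mg_\eta$. So $a'_j\geq a_j$ for $j\leq k$, and the claim follows.

In particular $\mg'|_E$ is a quotient of $\mo_E^k$ of rank $k$, hence equal to $\mo_E^k$. Multiplication by the equation of $E$ gives an exact sequence
\[0\ra V\ra\mg'\ra\mg'(E)\ra\mo_E(E)^{k}\ra0,\]
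where $V$ is a vector bundle of rank $k$ on $E$. By condition (b) every line bundle summand of $V$ has degree at most $-2$, so $\chi(V)\leq-k$. Therefore
\[\sum_{j=1}^kB_j.E=\chi(\mg'(E))-\chi(\mg')=k(E^2+1)-\chi(V)\geq k(E^2+2)=-kK_Y.E.\qedhere\]
\end{proof}

\begin{prop}\label{suff}
If $B_\bu$ is admissible, then there is a tight sheaf having a locally split filtration with factors $\mo_{B_1},\mo_{B_2},\dots$.
\end{prop}

\begin{proof}
Starting from $\mg_0=0$, we construct locally split extensions
\begin{equation}\label{ext}0\ra\mg_{k-1}\ra\mg_k\ra\mo_{B_k}\ra0\end{equation}
with $\mg_k$ tight. Suppose that $\mg_{k-1}$ has been constructed. The locally split extensions (\ref{ext}) are parametrized by
\[W=H^1(\sHom(\mo_{B_k},\mg_{k-1})).\]
For every class in $W$ the sheaf $\mg_k$ is pure, and it is $f$-generated because $R^1f_*\mg_{k-1}=0$. If $E\not\leq B_k$, then $\Hom(\mo_E(-1),\mo_{B_k})=0$, so (b) holds for $E$. There are finitely many exceptional curves, so it remains to show that (b) holds for a given $E\leq B_k$ on a dense open subset of $W$.

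For $j\leq k$ put $V_j=\sHom(\mo_E,\mg_j)$ and $L_j=\sHom(\mo_E,\mo_{B_j})$. Since (\ref{ext}) splits locally, it induces an extension of vector bundles on $E$
\begin{equation}\label{extE}0\ra V_{k-1}\ra V_k\ra L_k\ra0.\end{equation}
Its class is the image of the class of (\ref{ext}) under the map on $H^1$ induced by
\[\rho:\sHom(\mo_{B_k},\mg_{k-1})\ra\sHom(L_k,V_{k-1}).\]
The map $\rho$ is surjective. Indeed, locally $\mg_{k-1}\cong\bigoplus_{j<k}\mo_{B_j}$, and multiplication by an equation of $B_j-B_k$ is a map $\mo_{B_k}\ra\mo_{B_j}$ that restricts to an isomorphism $L_k\ra L_j$. The kernel of $\rho$ is supported on a curve, so $W\ra\Ext^1_E(L_k,V_{k-1})$ is surjective too.

Now $H^0(V_{k-1}(1))=0$ by condition (b) for $\mg_{k-1}$. By (\ref{socle}) and (\ref{adm}),
\[\chi(V_{k-1}(1))+\chi(L_k(1))=\sum_{j=1}^k\chi(L_j(1))=-\sum_{j=1}^k(B_j+K_Y).E\leq0.\]
Apply Lemma \ref{p1} below to the twist of (\ref{extE}) by $\mo_E(1)$. For a general class in $W$ it gives $\Hom(\mo_E(-1),\mg_k)=H^0(V_k(1))=0$.
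\end{proof}

\begin{lemma}\label{chi}
For a lift $B_\bu$ of $D_\bu$, the dimension of $\bs(B_\bu,\chi)$ is independent of $\chi$. Here $\dim\emptyset=-\infty$.
\end{lemma}

\begin{proof}
A pure sheaf $\mg$ on $Y$ has a minimal resolution $0\ra\mo^\mu\ra\mo^\mu\ra\mg_y\ra0$ at each point $y$. Hence
\[\mu_y(\mg):=\hom(\mg,\mo_y)=\dim\Ext^1(\mo_y,\mg).\]
Choose a non-exceptional component $C$ of $B_1$, and let $r$ be the number of indices $j$ with $C\leq B_j$. A sheaf of type $B_\bu$ has $\mu_y=r$ for all but finitely many $y\in C$.

Let $\mathbf H$ be the stack of inclusions $\mg'\subset\mg$ with $\mg\in\bs(B_\bu,\chi)$ and $\mg/\mg'\cong\mo_y$, where $y\in C$ lies off the exceptional locus and $\mu_y(\mg)=r$. All fibers of $\mathbf H\ra\bs(B_\bu,\chi)$ have dimension $1+(r-1)=r$.

The sheaf $\mg'$ agrees with $\mg$ near the exceptional locus, so it lies in $\bs(B_\bu,\chi-1)$. The fiber of $\mathbf H$ over $\mg'$ is contained in the union of the spaces $\p\Ext^1(\mo_y,\mg')$. For the points $y$ that occur, the long exact sequence of $\Ext^*(\mo_y,-)$ gives $\mu_y(\mg')\leq r+1$. Equality holds for only finitely many $y$. So this fiber has dimension at most $r$, and
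\[\dim\bs(B_\bu,\chi)\leq\dim\bs(B_\bu,\chi-1).\]
Twisting by $f^*H$ shows that the dimension is periodic in $\chi$. Hence it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
(i) If $\bs(B_\bu,\chi)$ is non-empty, then $B_\bu$ is admissible by Proposition \ref{nec}. Conversely let $B_\bu$ be admissible, and let $\mg$ be given by Proposition \ref{suff}. By Lemma \ref{open} and Proposition \ref{lower}, the stack $\bs(B_\bu,\chi(\mg))$ has dimension $d(B_\bu)$. Lemma \ref{chi} gives the same for every $\chi$.

(ii) The tight sheaf corresponding to $\bigoplus\mo_{D_j}$ provides an admissible lift. By (i), any admissible lift $B_\bu$ is the type of a quotient of $f^*\mf$, for some pure $\mf$ of type $D_\bu$. If $N\geq D_1$ is a fixed Cartier divisor, then $\mf$ is an $\mo_N$-module, so $B_1\leq f^*N$. For a singular point $p$ of $X$, fix $t\in\fm_p$ vanishing on no component of $D$. The number of generators of $\mf_p$ is at most
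\[\len(\mf_p/t\mf_p)=\len(\mo_{D,p}/t\mo_{D,p}).\]
For $j$ larger than this number, no curve over $p$ occurs in $B_j$. Thus the terms and the length of $B_\bu$ are bounded.

(iii) The first assertion follows from (i) and Proposition \ref{equiv}. For the second, we may extend $\Bbbk$ and assume that it is uncountable. Both stacks are countable unions of open substacks of finite type. A morphism between them that is an equivalence on $\Bbbk$-points therefore preserves the dimension, and we conclude by (i).
\end{proof}

\begin{lemma}\label{p1}
Let $V$ be a vector bundle on $\p^1$ with $H^0(V)=0$, and let $L$ be a line bundle with $\chi(V)+\chi(L)\leq0$. Then a general extension $0\ra V\ra V'\ra L\ra0$ has $H^0(V')=0$.
\end{lemma}

\begin{proof}
By semicontinuity it is enough to find one such extension. Write $L=\mo(m-1)$, where we may assume $m>0$. Write $V=\bigoplus\mo(-1-p_i)$, so that $p_i\geq0$ and $\sum p_i\geq m$. By Serre duality, an extension is a collection of linear forms $\xi_i$ on the spaces $H^0(\mo(m+p_i-2))$. A section $s$ of $L$ lifts to $V'$ if and only if $\xi_i(su)=0$ for all $i$ and all $u\in H^0(\mo(p_i-1))$.

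Choose disjoint sets $S_i\subset\mathbb A^1$ with $|S_i|=p_i$, and let $\xi_i$ be the sum of the evaluations at the points of $S_i$. Taking $u$ to vanish at all points of $S_i$ but one, we see that a section $s$ which lifts vanishes on every $S_i$. It then has at least $m$ zeros, so $s=0$.
\end{proof}

\begin{rem}
At a Du Val point $K_Y.E=0$, and (\ref{adm}) has the same form as the non-negativity of the vacancy numbers of Kirillov and Reshetikhin \cite{KR}. The partition attached to $E$ is the conjugate of the sequence of multiplicities of $E$ in $B_1,B_2,\dots$. We have not used this analogy.
\end{rem}

\section{Sharpness and examples.}\label{sharpsec}

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
By Artin's criterion \cite{Art}, a non-rational point carries an exceptional divisor $A>0$ with $\chi(\mo_A)\leq0$. Take a minimal one. We claim that $(A+K_Y).E\geq0$ for every $E\leq A$. If $A=E$, this number is $-2\chi(\mo_A)$. Otherwise $\chi(\mo_E)=1$ and $\chi(\mo_{A-E})\geq1$. Then
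\[\chi(\mo_A)=\chi(\mo_{A-E})+\chi(\mo_E)-(A-E).E\]
gives $(A+K_Y).E=(A-E).E-2\geq0$.

Let $\widetilde C$ be a general very ample curve on $Y$, and put $C=f(\widetilde C)$. By the claim, the chain $B_\bu=(\widetilde C+A,A,\dots,A)$ with $k$ terms is admissible. It satisfies $f_*B=C$ and
\[d(B_\bu)=g_{\widetilde C}-1+k\,\widetilde C.A-k^2\chi(\mo_A),\]
which tends to infinity with $k$. On the other hand $\bm_X(C,\chi)$ is of finite type, because all its sheaves are stable.
\end{proof}

For the second part we use ideals $I$ whose multiplicity exceeds twice their colength. The existence of such ideals at every non-Du Val singular point belongs to the classification of Lech-stable surface singularities, see \cite[\S3]{MaS}. We repeat the computation and turn it into a large family of sheaves.

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Let $p$ be the given point, $(R,\fm)=\mo_{X,p}$ and $p_g=\len(R^1f_*\mo_Y)_p$. We have $K_Y.E\geq0$ for all $E$ over $p$, with at least one strict inequality. Fix $c>0$. By negative definiteness there is an effective divisor with support $f^{-1}(p)$ that has negative degree on every $E$ over $p$. A large multiple $A$ of it satisfies $K_Y.A\geq2p_g+c$, and $\mo_Y(-A)$ is generated by the ideal $I=f_*\mo_Y(-A)$. The multiplicity of $I$ is $\ell:=-A^2$, and
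\[\len(R/I)\leq h^0(\mo_A)\leq\chi(\mo_A)+p_g=\tfrac12(\ell-K_Y.A)+p_g\leq\tfrac12(\ell-c).\]

Two general elements $a,b\in I$ generate a reduction $J$ of $I$. As $R$ is Cohen--Macaulay, $J$ has colength $\ell$, and so $J\supset\fm^\ell$. Such pairs form a dense open subset $U\subset(I/\fm^{\ell+1})^{\oplus2}$. The module $\omega_R/J\omega_R$ is the canonical module of $R/J$, so it has length $\ell$ and annihilator $J$.

By Bertini's theorem there is an integral Cartier curve $C$ whose equation at $p$ lies in $\fm^\ell$. Since $\omega_C=\omega_X(C)|_C$, we obtain a morphism
\[U\ra\Quot^\ell(\omega_C),\qquad(a,b)\mapsto\omega_C/J\omega_C.\]
The quotient determines $J$, so each fiber lies in some $(J/\fm^{\ell+1})^{\oplus2}$. Hence the image has dimension at least
\[2\len(I/J)=2\ell-2\len(R/I)\geq\ell+c.\]

Now consider the subsheaves $\mf=J\omega_C(-x_1-\dots-x_N)$ of $\omega_C$, where the $x_i$ are smooth points of $C$ and $N$ is so large that $H^0(\mf)=0$. They form a family of dimension at least $\ell+c+N$ in $\Quot^{\ell+N}(\omega_C)$. This family maps to $\bm_X(C,\chi(\mf))$ with fibers of dimension at most
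\[\hom(\mf,\omega_C)=h^1(\mf)=\ell+N-(g_C-1).\]
Thus $\dim\bm_X(C,\chi(\mf))\geq g_C-1+c$. Twisting by line bundles on $C$ gives the same for every $\chi$.
\end{proof}

\begin{rem}\label{cubic}
For general normal surfaces, no formula in terms of intersection numbers on $Y$ can exist. Let $X$ be the cone over a smooth plane cubic, and let $D$ be a sum of three distinct rulings. The numerical data on $Y$ do not depend on the choice of the rulings, and $\bm_X(D,\chi)$ depends only on the reduced curve $D$. If the rulings are coplanar, then $g_D=1$. If not, they lie on a quadric cone and $g_D=0$. Applying Corollary \ref{duval} to the plane and to the quadric cone, we get dimensions $0$ and $-1$ respectively.
\end{rem}

We end by evaluating (\ref{formula}) in two cases. In both, $C$ is a smooth integral curve, and each singular point $p$ of $X$ on $C$ is resolved by one curve $E_p$ with $E_p^2=-e_p$ and $\widetilde C.E_p=1$. An admissible chain with $f_*B=nC$ has the form $B_j=a_j\widetilde C+\sum_pz_{p,j}E_p$, where $(a_j)$ is a partition of $n$. Put $z_p=\sum_jz_{p,j}$. Since $K_Y.E_p=e_p-2\geq0$ and $\sum_j(2j-1)z_{p,j}\leq z_p^2$, we have
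\begin{equation}\label{onecurve}
d(B_\bu)\leq d(a_\bu\widetilde C)+\sum_pz_p(n-z_p),
\end{equation}
with equality if all $z_{p,j}\leq1$.

\begin{exa}\label{cone}
Let $C$ be a ruling of $X=\p(1,1,e)$ with $e\geq2$. Then
\[\dim\bm_X(nC,\chi)=\lfloor n^2/4\rfloor-n.\]
Indeed $d(a_\bu\widetilde C)=-\sum(2j-1)a_j\leq-n$, so (\ref{onecurve}) gives the upper bound. It is attained by $a_\bu=(n)$ and $z_{p,\bu}=(1^{\lfloor n/2\rfloor})$, for which (\ref{adm}) reads $n-2k\geq0$. For $e=3$ and $n=4$ the dimension is $0$, while $g_{4C}-1=-1$ and $K_X.C<0$.
\end{exa}

\begin{exa}\label{nodes}
Let $X$ have only ordinary double points, let $C$ pass through $t$ of them, and suppose $\kappa:=K_X.C\geq0$. Then
\[\dim\bm_X(nC,\chi)=n^2(g_C-1)+\lfloor n^2/4\rfloor\max\{t-\kappa,0\}.\]
To see this, let $r_1\geq r_2\geq\cdots$ be conjugate to $a_\bu$, and put $z=\min\{\lfloor n/2\rfloor,n-r_1\}$. If $z_{p,\bu}$ has $k$ nonzero terms, then $k\leq z_p$, and (\ref{adm}) gives
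\[2z_p\leq a_1+\dots+a_k\leq\min\{n,n-r_1+k\}.\]
So $z_p\leq z$. Moreover $\sum r_i^2\leq(n-z)^2+z^2$, and
\[d(a_\bu\widetilde C)=n^2(g_C-1)-\frac\kappa2\Big(n^2-\sum r_i^2\Big).\]
Hence (\ref{onecurve}) gives $d(B_\bu)\leq n^2(g_C-1)+(t-\kappa)z(n-z)$. For each integer $0\leq z\leq n/2$ this value is attained by the admissible chain with $a_\bu=(2^z,1^{n-2z})$ and $z_{p,\bu}=(1^z)$. Maximizing over $z$ gives the formula.
\end{exa}

\end{document}
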